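\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\title{Touching Subriemannian Balls\\ and Their Tangent Hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We deduce Agrachev's theorem on tangent hyperplanes to subriemannian balls from the finite-dimensional
inverse function theorem, the intermediate value theorem and the triangle inequality. We also show that his
companion result on points without a tangent hyperplane holds for every radius.
\end{abstract}

\section{Introduction}

The shape of a subriemannian ball is hard to describe near an abnormal shortest path, where the distance need
not be Lipschitz. Even the contractibility of small balls remains open in general; see \cite{RR} for recent
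progress. One of the few general facts is due to Agrachev \cite{A15}. Suppose that all geodesics have corank~1,
which is a generic property \cite{CJT}, and let $\gamma:[0,r]\to M$ be a unit speed shortest path. Then, for
$0<t<r$, the ball of radius $t$ around $\gamma(0)$ has a tangent hyperplane at $\gamma(t)$. Tr\'elat \cite{T}
had earlier obtained a tangency result under further hypotheses.

The proof in \cite{A15}, the only one we know, deals with all shortest paths from $\gamma(0)$ to $\gamma(t)$.
It shows that they define the same hyperplane, studies the endpoint map near each of them in a normal form on a
Hilbert space, matches the resulting orientations, and assembles the local pictures by the strong compactness of
the set of minimizers. The purpose of this work is to show that certain points are {\it outside} the ball.

We obtain such points from a second ball: the open ball of radius $r-t$ around $\gamma(r)$ does not meet the
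first one. So it is enough to fit a smooth domain with $\gamma(t)$ on its boundary {\it inside} each of the two
balls, and this takes only one finite-dimensional family of curves for each. Two disjoint smooth domains with a
common boundary point are automatically tangent there and lie on opposite sides. No other shortest path enters
the argument, and no compactness is needed. This is Theorem~1 below.

Two ingredients have precedents. Lemma~2 of \cite{A15} already uses a finite-dimensional family of controls,
together with the observation that shorter curves must miss $\gamma(t)$. Comparing the distances from the two
ends of a geodesic is a classical Riemannian device, usually applied to smooth support functions of these
distances (see, for instance, \cite{EH}). Such functions may not exist here, so we support the balls instead.

The second result of \cite{A15} provides points without a tangent hyperplane for a dense set of radii.
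Theorem~2 provides them for all radii. Its proof is independent of Theorem~1. It follows Agrachev's
connectedness scheme but does without conjugate points, the cut locus and the Goh condition.

\section{Subriemannian balls}

Our reference for standard material is \cite{ABB}. Let $M$ be a connected smooth $n$-dimensional manifold.
Up to an equivalence that preserves horizontal curves and their lengths, any subriemannian structure on $M$,
of constant rank or not, is given by a bracket generating family of smooth vector fields $X_1,\ldots,X_k$.
Horizontal curves are the solutions of
\begin{equation}\label{sys}
\dot q(\tau)=\sum_{i=1}^kv_i(\tau)X_i(q(\tau)),
\end{equation}
and $v=(v_1,\ldots,v_k)$ is called a control. The length of a horizontal curve is $\int|v(\tau)|\,d\tau$,
where $v$ is its control of pointwise least norm. The distance $\delta(q_0,q_1)$ is the infimum of the lengths
of horizontal curves from $q_0$ to $q_1$, and a curve that attains the infimum is a {\it shortest path}.
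The metric $\delta$ induces the topology of $M$ by the Chow--Rashevskii theorem. We write
$$
B_{q_0}(t)=\{q:\delta(q_0,q)\le t\},\qquad S_{q_0}(t)=\{q:\delta(q_0,q)=t\}.
$$

\begin{definition}[\cite{A15}]
Let $p\in S_{q_0}(t)$ and $\xi\in T^*_pM\setminus\{0\}$. The hyperplane $\ker\xi$, co-oriented by $\xi$, is
tangent to $B_{q_0}(t)$ at $p$ if every smooth curve $\varphi$ with $\varphi(0)=p$ and
$\langle\xi,\dot\varphi(0)\rangle>0$ satisfies
$$
\varphi(-s)\in B_{q_0}(t),\qquad \varphi(s)\notin B_{q_0}(t)
$$
for all sufficiently small $s>0$.
\end{definition}

\section{The endpoint map}

We take controls in $L_2([0,1];\mathbb R^k)$, with norm $\|\cdot\|$. The {\it endpoint map} $F_{q_0}$ assigns to
$v$ the point $q(1)$, where $q(\cdot)$ solves (\ref{sys}) and $q(0)=q_0$. It is a smooth map defined on an open
subset of $L_2$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
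\delta(q_0,F_{q_0}(v))\le\|v\|.
\end{equation}
A control $u$ is {\it minimizing} if it turns (\ref{cs}) into an equality. Minimizing controls are exactly the
least norm controls of shortest paths parameterized by $[0,1]$ with constant speed. In particular, they satisfy
$|u(\tau)|=\|u\|$ almost everywhere.

\begin{definition}
The corank of a nonconstant shortest path from $q_0$ to $p$ with minimizing control $u$ is the codimension of
the subspace
$$
E_u=D_uF_{q_0}(u^\perp)\subset T_pM.
$$
\end{definition}

This is Definition~3 of \cite{A15} after a linear change of time, which does not affect $E_u$. The corank is
at least 1, since otherwise $v\mapsto(F_{q_0}(v),\|v\|)$ would be a submersion at $u$ and a control of smaller
norm would reach $p$. Curves of positive corank are called geodesics in \cite{A15}. The standing assumption of
that paper therefore implies that every nonconstant shortest path has corank~1.

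\section{Main results}

\begin{theorem}
Let $\gamma:[0,r]\to M$ be a unit speed shortest path from $q_0$ to $q_1$, let $t\in(0,r)$ and $p=\gamma(t)$.
Assume that the two arcs of $\gamma$, travelled from $q_0$ to $p$ and from $q_1$ to $p$, have corank~1.
Then $B_{q_0}(t)$ has a tangent hyperplane at $p$. It equals $E_u$, where $u$ is the minimizing control of the
first arc.
\end{theorem}

\noindent{\bf Remark.} Both arcs are shortest paths, so this statement contains Theorem~1 of \cite{A15}.
The arcs may be strictly abnormal, and no ball is assumed to be compact. As noted in \cite{A15}, the flat
Martinet structure \cite{ABCK} shows that the hypothesis on the corank cannot be dropped.

\medskip
Let $\Delta^1_q$ be the span of the vectors $X_i(q)$, and let $\Delta^2_q$ be the span of these vectors and the
brackets $[X_i,X_j](q)$.

\begin{theorem}
Assume that all nonconstant shortest paths starting at $q_0$ have corank~1, that $B_{q_0}(r)$ is compact,
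$S_{q_0}(r)\ne\emptyset$ and $\Delta^1_{q_0}\ne\Delta^2_{q_0}$. Then for every $t\in(0,r)$ there is a point of
$S_{q_0}(t)$ at which $B_{q_0}(t)$ has no tangent hyperplane.
\end{theorem}

The condition $S_{q_0}(r)\ne\emptyset$ is tacit in \cite{A15}: without it, all spheres of radius close to $r$
are empty.

\medskip
\noindent{\bf Proof of Theorem~1.} We first fit a smooth domain inside a ball.

\begin{lemma}
Let $u$ be the minimizing control of a corank 1 shortest path of length $t$ from $q_0$ to $p$. There is a smooth
function $g$ on a neighborhood of $p$ such that $g(p)=0$, $\ker d_pg=E_u$ and
$$
g(q)<0\quad\Longrightarrow\quad\delta(q_0,q)<t.
$$
\end{lemma}

\noindent{\bf Proof.} Take coordinates $(x,y)\in\mathbb R^{n-1}\times\mathbb R$ centered at $p$ in which
$E_u=\{y=0\}$. Choose $w_1,\ldots,w_{n-1}\in u^\perp$ with $D_uF_{q_0}(w_i)=\partial/\partial x_i$, and consider
the map
$$
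w\mapsto\bigl(x(F_{q_0}(w)),\,\|w\|\bigr)\in\mathbb R^{n-1}\times\mathbb R,\qquad
w\in\mathrm{span}\{w_1,\ldots,w_{n-1},u\}.
$$
Its differential at $u$ sends $w_i$ to $(e_i,0)$ and $u$ to a vector with last coordinate $t\ne0$. Hence the map
has a smooth local inverse $w(x,s)$ with $w(0,t)=u$, defined for $|x|<\varepsilon$, $|s-t|\le\varepsilon$.
Write $F_{q_0}(w(x,s))=(x,b(x,s))$. Then $b$ is smooth, $b(0,t)=0$, and (\ref{cs}) becomes
\begin{equation}\label{graph}
\delta\bigl(q_0,(x,b(x,s))\bigr)\le s.
\end{equation}
The origin is at distance $t$ from $q_0$, so (\ref{graph}) forces $b(0,t-\varepsilon)\ne0$. Changing the sign
of $y$ if necessary, we assume that $b(0,t-\varepsilon)<0$. The set $\{|x|<\varepsilon,\ y>b(x,t-\varepsilon)\}$
is then a neighborhood of $p$, and on it we put
$$
g(x,y)=y-b(x,t).
$$
If $g(x,y)<0$, then $b(x,t-\varepsilon)<y<b(x,t)$. By the intermediate value theorem, $y=b(x,s)$ for some $s<t$,
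and (\ref{graph}) gives $\delta(q_0,(x,y))<t$.

Finally, $\|w(x,t)\|\equiv t$, so $\frac{\partial w}{\partial x_i}(0,t)\in u^\perp$. Therefore
$\frac{\partial b}{\partial x_i}(0,t)=0$ and $d_pg=dy$.\qquad$\square$

\medskip
Apply the lemma to the two arcs of $\gamma$, whose lengths are $t$ and $r-t$, and call the resulting functions
$g_0$ and $g_1$. Since $\delta(q_0,q_1)=r$, for $q$ near $p$ we have
\begin{equation}\label{two}
\begin{aligned}
g_0(q)<0\quad&\Longrightarrow\quad\delta(q_0,q)<t,\\
g_1(q)<0\quad&\Longrightarrow\quad\delta(q_0,q)\ge r-\delta(q_1,q)>t.
\end{aligned}
\end{equation}
Thus $g_0$ and $g_1$, which vanish at $p$, are never both negative. It follows that the nonzero linear forms
$d_pg_0$ and $d_pg_1$ are never both negative either, that is, $d_pg_1=-c\,d_pg_0$ with $c>0$.

Now let $\varphi(0)=p$ and $\langle d_pg_0,\dot\varphi(0)\rangle>0$. For small $s>0$ we have
$g_0(\varphi(-s))<0$ and $g_1(\varphi(s))<0$. By (\ref{two}), $\varphi(-s)\in B_{q_0}(t)$ and
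$\varphi(s)\notin B_{q_0}(t)$. So $\ker d_pg_0=E_u$ is tangent to the ball, and Theorem~1 is
proved.\qquad$\square$

\medskip
\noindent{\bf Remark.} The proof gives a quadratic estimate as well. By (\ref{two}), near $p$ the sphere
$S_{q_0}(t)$ lies between the smooth hypersurfaces $g_0=0$ and $g_1=0$, both tangent to $E_u$. In the
coordinates of Lemma~1, its points close to $p$ therefore satisfy $|y|\le\mathrm{const}\,|x|^2$.

\medskip
\noindent{\bf Proof of Theorem~2.} Write $F=F_{q_0}$. For $\lambda\in T^*_qM$, define a vector
$h(\lambda)\in\mathbb R^k$, a skew-symmetric matrix $A(\lambda)$ and the Hamiltonian $H$ by
$$
h_i(\lambda)=\langle\lambda,X_i(q)\rangle,\qquad A_{ij}(\lambda)=\langle\lambda,[X_j,X_i](q)\rangle,\qquad
H=\tfrac12|h|^2.
$$
We use three standard facts (see \cite{ABB}; the compactness in (i) goes back to \cite{A98}).

\begin{prop} Let $B_{q_0}(r)$ be compact.
\begin{itemize}
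\item[\rm(i)] Every point of $B_{q_0}(r)$ is the endpoint of a minimizing control. The minimizing controls of
norm at most $r$ form a compact set in the norm topology of $L_2$.
\item[\rm(ii)] For $\xi\in T^*_{F(v)}M$, the functional $\xi\circ D_vF$ is the inner product with a continuous
vector-function whose value at $\tau=1$ is $h(\xi)$.
\item[\rm(iii)] The equality $\xi\circ D_vF=\langle v,\cdot\rangle$ holds if and only if
$v(\tau)=h(\lambda(\tau))$ for a solution of the Hamiltonian system $\dot\lambda=\vec H(\lambda)$ with
$\lambda(0)\in T^*_{q_0}M$ and $\lambda(1)=\xi$. In this case $\dot v=A(\lambda)v$.
\end{itemize}
\end{prop}

A control as in (iii) is called {\it normal}, with initial covector $\lambda(0)$ and final covector $\xi$.
A minimizing control $v$ of corank 1 is normal if and only if $D_vF$ is surjective. Indeed, the ``if'' part is
the Lagrange multiplier rule. Conversely, a final covector vanishes on the hyperplane $E_v$ but not on
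$D_vF(v)$. By surjectivity, the final covector of such a control is unique and depends continuously on $v$,
and hence so does the initial one.

Fix $t\in(0,r)$ and suppose, for a contradiction, that $B_{q_0}(t)$ has a tangent hyperplane at every point of
$S_{q_0}(t)$.

\begin{lemma}[cf.\ {\cite[Lemma~5, Corollary~1]{A15}}]
Let $u$ be a normal minimizing control of norm $t$. Then the tangent hyperplane at $F(u)$ is $E_u$, and no other
minimizing control has the endpoint $F(u)$.
\end{lemma}

\noindent{\bf Proof.} Let $\xi$ be as in Definition~1 and let $v$ be minimizing, with $F(v)=F(u)$. If
$\langle v,w\rangle<0$, then $F(v+sw)\in B_{q_0}(t)$ for small $s>0$, so $\langle\xi,D_vF(w)\rangle\le0$.
Hence $\xi\circ D_vF=c\langle v,\cdot\rangle$ with $c\ge0$; in particular, $\ker\xi=E_v$. Since $|v(\tau)|=t$
almost everywhere, (ii) gives $c=|h(\xi)|/t$, a number independent of $v$. It is nonzero because $D_uF$ is
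surjective. So every such $v$ is normal with final covector $\xi/c$, and $v=u$ by (iii).\qquad$\square$

\medskip
Consider the $(n-1)$-dimensional manifold $C=\{\lambda\in T^*_{q_0}M:|h(\lambda)|=t\}$. Up to time 1, a solution
of the Hamiltonian system that starts in $C$ projects into the compact ball $B_{q_0}(t)$, and its covector part
obeys a linear equation with bounded coefficients. So the solution exists on $[0,1]$ and, in any fixed
Riemannian metric,
\begin{equation}\label{bound}
|\lambda(\tau)|\le\mathrm{const}\,|\lambda(0)|,\qquad 0\le\tau\le1.
\end{equation}
Let $L\subset C$ be the set of initial covectors whose controls are minimizing.

\begin{lemma} The set $L$ is nonempty, closed and open in $C$.
\end{lemma}

\noindent{\bf Proof.} It is closed because $\delta$ is continuous. To find a point of $L$ we touch $\delta^2$
from below, in the manner of \cite{RT,A09}. Take a smooth function $\psi$ with compact support in
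$\{t<\delta(q_0,\cdot)<r\}$ and with $\max\psi>r^2$. Then $\delta^2(q_0,\cdot)-\psi$ attains its minimum at a
point of this support. A minimizing control of that point minimizes $\|v\|^2-\psi(F(v))$, so it is normal.
The initial arc of length $t$ of its trajectory, rescaled to $[0,1]$, gives a point of $L$.

To prove openness, let $\lambda_0\in L$ have the control $u$. Take coordinates $(x,y)$ centered at $F(u)$ in
which the tangent hyperplane $E_u$ is $\{y=0\}$, co-oriented by $dy$. Fix $\varepsilon>0$ such that
$(0,y)\notin B_{q_0}(t)$ for $0<y\le\varepsilon$, and set
$$
m(x)=\max\{y\in[-\varepsilon,\varepsilon]:(x,y)\in B_{q_0}(t)\}.
$$
The restriction of $x\circ F$ to the sphere $\|v\|=t$ is a submersion near $u$. Its local section through $u$
shows that $m$ is defined near 0 and lower semicontinuous at 0, where $m(0)=0$. Also, $m$ is upper
semicontinuous because the ball is closed. Thus $m(x)\to0$ as $x\to0$, and for small $x$ the point $(x,m(x))$
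lies on the boundary of the ball, hence in $S_{q_0}(t)$.

By (i) and the uniqueness of $u$, a minimizing control $v_x$ of this point tends to $u$ as $x\to0$. This has two
consequences for small $x$. First, there is a local section through $v_x$, so $m$ is continuous at $x$ as well.
Second, $D_{v_x}F$ is surjective, so $v_x$ is normal and, by Lemma~2, unique. Using (i) again, we see that $v_x$
depends continuously on $x$. Its initial covector is then a continuous injective map from a neighborhood of 0 in
$\mathbb R^{n-1}$ to $L\subset C$ that sends 0 to $\lambda_0$. By Brouwer's invariance of domain theorem, the
image is a neighborhood of $\lambda_0$ in $C$.\qquad$\square$

\medskip
As in \cite{A15}, take $\mu\in T^*_{q_0}M$ that annihilates $\Delta^1_{q_0}$ but not $\Delta^2_{q_0}$, so that
$h(\mu)=0$ and $A(\mu)\ne0$. The orthogonal complement of $h(T^*_{q_0}M)$ in $\mathbb R^k$ is
$N=\{a:\sum a_iX_i(q_0)=0\}$. The skew-symmetric form $A(\mu)$ vanishes on $N\times N$, since the bracket of two
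fields vanishing at $q_0$ vanishes there. As $A(\mu)\ne0$, the linear map $\lambda\mapsto A(\mu)h(\lambda)$ is
therefore nonzero on $T^*_{q_0}M$. A nonempty open subset of $C$ spans $T^*_{q_0}M$, so we can choose
$\lambda_0\in L$ with $A(\mu)h(\lambda_0)\ne0$.

The line $\lambda_0+s\mu$ lies in $C$, and hence in $L$ by Lemma~3. For $s\ge1$, let $\lambda_s(\tau)$ be the
solution that starts at $\lambda_0+s\mu$, and put
$$
u_s=h(\lambda_s),\qquad A_s=\tfrac1sA(\lambda_s),\qquad z_s=\tfrac1s\dot u_s=A_su_s.
$$
We have $|u_s|\equiv t$, and $A_s$, $\dot A_s$ are uniformly bounded by (\ref{bound}). Since
$\dot z_s=\dot A_su_s+sA_sz_s$ and $A_s$ is skew-symmetric, the derivative
$$
\frac d{d\tau}|z_s|^2=2\langle z_s,\dot A_su_s\rangle
$$
is uniformly bounded too. Moreover, $z_s(0)\to A(\mu)h(\lambda_0)\ne0$ as $s\to\infty$. Hence $\|z_s\|$ stays
away from zero for large $s$.

On the other hand, the family $z_s=A_su_s$ is precompact in $L_2$, by (i) and the Arzel\`a--Ascoli theorem.
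Its only possible limit as $s\to\infty$ is zero, because $\int_0^\tau z_s=\frac1s(u_s(\tau)-u_s(0))\to0$ for
every $\tau$. This contradiction proves Theorem~2.\qquad$\square$

\end{document}
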